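\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\abs}[1]{\left| #1 \right|}

\begin{document}

\title{A short proof of the asymptotic formula for the Tchoukaillon array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knuth's \emph{Tchoukaillon array} $(T_{i,j})_{i,j\ge0}$ arranges the positive
integers in a quadrant by a rule taken from a Mancala solitaire. Confirming a
conjecture of Beluhov, S.~Li proved that
\[
  T_{i,j}=\frac{(\pi i+2j+2)^2}{4\pi}+O\big((i+j+1)^{4/3}\big)
\]
uniformly in $i$ and $j$. We give a short, self-contained proof, with implied
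constant $12$ for every entry. Along the recursion that defines the array, one
explicit quantity never decreases and another never increases, and both end at
$\pi i/2+j+1$. This pair of inequalities replaces the analysis of staircase
widths and their rounding errors in the original proof.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The solitaire}
Tchoukaillon is played with stones in pits numbered $1,2,3,\dots$ and a store
numbered $0$. When pit $k$ holds exactly $k$ stones, the player may empty it and
drop one stone in each of $k-1,\dots,1,0$. The game is won when all the stones
are in the store. For each number of stones exactly one position can be won
\cite{BL}. The numbers of stones at which this position first reaches a new pit
are the \emph{Tchoukaillon numbers} $1,2,4,6,10,12,18,\dots$.

\subsection{The array}
Knuth \cite[\S7.5.1, Exercise~13]{Knuth} made these numbers the top row of an
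infinite array, which he obtains as a limit. (We write $T$ for his Cyrillic
letter Che.) The array $T^{(n)}$ of \emph{order} $n$ has rows $0,1,2,\dots$ and
columns $0,\dots,n-1$. One starts from $T^{(1)}_{q,0}=q+1$, and for $q\ge0$,
$0\le r<n$ and $0\le c\le n$ one sets
\begin{equation}\label{eq:recursion}
  T^{(n+1)}_{qn+r,\;c}=T^{(n)}_{q(n+1)+r+e,\;c-e},
  \qquad\text{where}\quad
  e=\begin{cases}0,& c+r<n,\\ 1,& c+r\ge n.\end{cases}
\end{equation}
If $n>i+j$, the rule gives $T^{(n+1)}_{i,j}=T^{(n)}_{i,j}$. This common value is
$T_{i,j}$. The first entries are
\[
\begin{array}{c|cccccc}
 & j{=}0 & 1 & 2 & 3 & 4 & 5\\\hline
i{=}0 & 1 & 2 & 4 & 6 & 10 & 12\\
1 & 3 & 5 & 8 & 11 & 16 & 20\\
2 & 7 & 9 & 14 & 17 & 23 & 28\\
3 & 13 & 15 & 21 & 26 & 33 & 38
\end{array}
\]

\subsection{Known results on the edges}
Both edges were studied before the array was. For row $0$, Erd\H os and
Jabotinsky \cite{EJ} proved $T_{0,j}=j^2/\pi+O(j^{4/3})$. Broline and Loeb
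\cite[Thm.~9]{BL} state this with error $O(j)$, although Knuth has objected to
the handling of the error terms in their proof \cite{OEIS}. For column $0$, which
is the sieve of Flavius Josephus, Andersson \cite{Andersson} proved
$T_{i,0}=\pi i^2/4+O(i^{4/3})$. None of these results is needed below.

\subsection{Beluhov's conjecture and Li's theorem}
Beluhov's conjecture, reported in \cite{Knuth}, is that
$T_{i,j}\approx(\pi i+2j)^2/(4\pi)$ in the whole quadrant. Li \cite[Thm.~1]{Li}
proved it with a uniform error term, and his is the only earlier proof we know.
We prove his theorem again, in the following explicit form.

\begin{theorem}\label{thm:main}
For all $i,j\ge0$, with $N=i+j+1$,
\begin{equation}\label{eq:main}
  \abs{T_{i,j}-\frac{(\pi i+2j+2)^2}{4\pi}}\le 12\,N^{4/3}.
\end{equation}
\end{theorem}

The square root of the main term is at least $N/\sqrt\pi$. Dividing
\eqref{eq:main} by the sum of the two square roots therefore gives Li's
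square-root law,
\[
  \Big|\sqrt{T_{i,j}}-\frac{\sqrt\pi}{2}\,i-\frac{j+1}{\sqrt\pi}\Big|
  \le 12\sqrt\pi\,N^{1/3}.
\]

\subsection{Method and comparison}
Like Li, we follow one entry through the arrays of all orders. We take from
\cite[\S\S2--3]{Li} the coordinates $X_n,Y_n$ and the observation that
$n(X_n+Y_n)$ changes slowly, and we prove what we need about them. The final
choice $n\approx N^{2/3}$ is also the same as his.

The difference lies in the main step, which ties the path of the entry to
$\pi i+2j+2$. Li locates the orders at which the step size changes, as Broline
and Loeb did for row $0$. He shows that these ``widths'' interlace and that no
small step size is skipped, derives a nearest-integer recurrence for them,
diagonalises its unrounded version by Wallis products, and bounds the effect of
the rounding \cite[\S\S4--5]{Li}.

We need none of these steps, because we never ask where the step size changes.
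To each step size $t$ we attach a linear form $\ell_t$ that steps of size $t$
leave unchanged. Its coefficients come from Wallis integrals, and are chosen so
that \emph{the form currently in use is the smallest of all the forms}. A change
of form then has a known sign, so its size does not have to be estimated. Each
step can be viewed from either of its two ends, and the two views give an upper
and a lower bound.

In \S\ref{sec:trace} we describe one step of the path, and in \S\ref{sec:mass} we
find an interval that contains twice the entry. The forms are constructed in
\S\ref{sec:wallis}. In \S\ref{sec:proof} they show that the same interval
contains twice the main term, and the theorem follows.

\section{The trace of an entry}\label{sec:trace}

From now on $i$ and $j$ are fixed, $N=i+j+1$ and $M=T_{i,j}$. Start with the cell
$(i,j)$ at each order $n\ge N$, and apply \eqref{eq:recursion} repeatedly to
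obtain a cell holding $M$ at each lower order. Record the cell at order $n$ as
\[
  P_n=(X_n,Y_n):=(\text{row},\ \text{row}+\text{column}+1).
\]
Thus $P_1=(M-1,M)$, and $P_n=(i,N)$ for $n\ge N$.

For each integer $t\ge0$ put
\[
  a_t:=\ceil{t/2},\qquad b_t:=\floor{t/2},\qquad
  Q_t:=[b_t,b_t+1]\times[a_t,a_t+1].
\]
Then $a_t+b_t=t$, and the closed unit squares $Q_0,Q_1,Q_2,\dots$ form a
staircase along the diagonal. We write $zQ_t$ for $Q_t$ dilated by the factor $z$
about the origin.

\begin{lemma}[One step]\label{lem:step}
For every $n\ge1$ there is an integer $t=t_n\ge0$ such that
\[
  P_n=P_{n+1}+(a_t,b_t),\qquad P_{n+1}\in nQ_t,\qquad P_n\in(n+1)Q_t .
\]
In particular, $t_n=0$ for $n\ge N$.
\end{lemma}

\begin{proof}
Let the cell at order $n+1$ be $(qn+r,c)$, with $r,c,e$ as in
\eqref{eq:recursion}. Take $t=2q+e$, so that $b_t=q$ and $a_t=q+e$. Put
$s=c+r+1-en$; for either value of $e$ we have $1\le s\le n$. The two cells in
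\eqref{eq:recursion} give
\[
  P_{n+1}=n\,(b_t,a_t)+(r,s),\qquad
  P_n=(n+1)(b_t,a_t)+(r+e,s-e).
\]
The difference is $(b_t+e,a_t-e)=(a_t,b_t)$, and the four offsets $r$, $s$,
$r+e$, $s-e$ all lie in $[0,n]$.
\end{proof}

\section{An interval containing the entry}\label{sec:mass}

For $n\ge1$ define
\begin{equation}\label{eq:interval}
  I_n:=\big[\,n^2(t_n-1),\ (n+1)^2(t_n+2)\,\big].
\end{equation}
The next lemma is a version of the two-sided estimate in \cite[\S3]{Li}.

\begin{lemma}[The entry]\label{lem:entry}
For every $n\ge1$ we have $2M\in I_n$.
\end{lemma}

\begin{proof}
Let $\sigma_k=X_k+Y_k$, so that $\sigma_1=2M-1$. Lemma~\ref{lem:step} gives
$\sigma_k=\sigma_{k+1}+t_k$ and $kt_k\le\sigma_{k+1}\le k(t_k+2)$. Hence
\[
  (k+1)\sigma_{k+1}-k\sigma_k=\sigma_{k+1}-kt_k\in[0,2k].
\]
Summing over $1\le k\le n$ gives $0\le(n+1)\sigma_{n+1}-(2M-1)\le n(n+1)$. With
the bounds on $\sigma_{n+1}$ this yields
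\[
  n(n+1)(t_n-1)\le 2M-1\le n(n+1)(t_n+2).
\]
The claim follows (its lower bound is trivial when $t_n=0$).
\end{proof}

\section{The Wallis forms}\label{sec:wallis}

The Wallis integrals $W_t=\int_0^{\pi/2}\cos^t\theta\,d\theta$ are positive and
strictly decreasing, with $W_0=\pi/2$ and $W_1=1$. Integration by parts gives the
familiar recurrence $(t+1)W_{t+1}=tW_{t-1}$ for $t\ge1$. For $t\ge0$ put
\[
  h_t:=tW_t,\qquad \lambda_t:=h_{t+1}-h_t .
\]
The recurrence says that $h_{t+2}=(t+1)W_t$. Hence $\lambda_0=1$,
$\lambda_1=\pi/2-1$, and
\begin{equation}\label{eq:lambda}
  \lambda_t+\lambda_{t+1}=W_t\quad(t\ge0),\qquad
  \lambda_{t-1}-\lambda_{t+1}=W_{t-1}-W_t=\frac{\lambda_t}{t}>0\quad(t\ge1).
\end{equation}
It also shows that $(t+1)W_tW_{t+1}$ does not depend on $t$, so
$h_th_{t+1}=\pi t/2$. Since $h_t$ increases from $h_0=0$, we get
\begin{equation}\label{eq:h}
  \frac\pi2\,(t-1)\le h_t^2\le\frac\pi2\,t\qquad(t\ge0).
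\end{equation}

For $t\ge0$, a point $P=(x,y)$ and a real number $z$, define
\begin{equation}\label{eq:form}
  \ell_t(P,z):=\lambda_{2b_t+1}\,(x+a_tz)+\lambda_{2a_t}\,(y+b_tz).
\end{equation}
Adding $(a_t,b_t)$ to $P$ has the same effect on $\ell_t$ as adding $1$ to $z$.
So Lemma~\ref{lem:step} gives, for all $n\ge1$ and all $z$,
\begin{equation}\label{eq:invariance}
  \ell_{t_n}(P_n,z)=\ell_{t_n}(P_{n+1},z+1).
\end{equation}

\begin{lemma}[The smallest form]\label{lem:min}
Let $z>0$ and $P\in zQ_t$. Then
\[
  zh_t\le\ell_t(P,z)\le zh_{t+2},\qquad\text{and}\qquad
  \ell_t(P,z)\le\ell_u(P,z)\quad\text{for all }u\ge0 .
\]
\end{lemma}

\begin{proof}
Both $x+a_tz$ and $y+b_tz$ lie in $[tz,(t+1)z]$. Their coefficients in
\eqref{eq:form} are $\lambda_t$ and $\lambda_{t+1}$ in some order, which are
positive and have sum $W_t$. This proves the first claim.

For the second, subtract consecutive forms at $(P,z)$. By \eqref{eq:lambda}, for
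$m\ge1$,
\[
  \ell_u-\ell_{u-1}=
  \begin{cases}
    \lambda_uz-\dfrac{\lambda_u}{u}\big(y+(m-1)z\big)
       =\dfrac{\lambda_u}{u}\,(mz-y), & u=2m-1,\\[10pt]
    \lambda_uz-\dfrac{\lambda_u}{u}\,(x+mz)
       =\dfrac{\lambda_u}{u}\,(mz-x), & u=2m .
  \end{cases}
\]
The condition $u\le t$ means $m\le a_t$ in the first case and $m\le b_t$ in the
second. As $P\in zQ_t$, the difference is therefore $\le0$ for $u\le t$ and
$\ge0$ for $u>t$.
\end{proof}

\section{Proof of the asymptotic formula}\label{sec:proof}

Put $\Lambda:=\pi i/2+j+1$. The main term in \eqref{eq:main} is
$V:=\Lambda^2/\pi$.

\begin{lemma}[The main term]\label{lem:mainterm}
For every $n\ge1$ we have $2V\in I_n$.
\end{lemma}

\begin{proof}
Define
\[
  L_n:=\ell_{t_n}(P_{n+1},n),\qquad U_n:=\ell_{t_n}(P_n,n+1).
\]
By Lemma~\ref{lem:step}, $P_{n+1}\in nQ_{t_n}$ and $P_n\in(n+1)Q_{t_n}$. So by
Lemma~\ref{lem:min}, replacing $\ell_{t_n}$ by another form cannot decrease
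either quantity. Together with \eqref{eq:invariance} this gives
\begin{align*}
  L_n&\le\ell_{t_{n+1}}(P_{n+1},n)=\ell_{t_{n+1}}(P_{n+2},n+1)=L_{n+1},\\
  U_{n+1}&\le\ell_{t_n}(P_{n+1},n+2)=\ell_{t_n}(P_n,n+1)=U_n .
\end{align*}
For $n\ge N$ we have $t_n=0$ and $P_n=P_{n+1}=(i,N)$, so
$L_n=U_n=\lambda_1i+\lambda_0N=\Lambda$. Hence $L_n\le\Lambda\le U_n$ for every
$n\ge1$, and the first part of Lemma~\ref{lem:min} yields
\[
  n\,h_{t_n}\le\Lambda\le(n+1)\,h_{t_n+2}.
\]
Square this, multiply by $2/\pi$, and apply \eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:entry} and~\ref{lem:mainterm}, both $2M$ and $2V$ lie in
$I_n$. This interval has length $3(n+1)^2+(2n+1)(t_n-1)$, and $t_n-1\le2V/n^2$
because $2V\in I_n$. Also $V\le N^2$, since $\Lambda\le\pi N/2$. So for every
$n\ge1$,
\[
  \abs{M-V}\le\frac32\,(n+1)^2+\frac{3N^2}{n}.
\]
Take $n=\floor{N^{2/3}}$. Then $n+1\le2N^{2/3}$ and $n\ge\frac12N^{2/3}$, so each
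term on the right is at most $6N^{4/3}$.
\end{proof}

\begin{example}
For the entry $T_{5,9}=100$, which is the running example of \cite{Li}, we have
$N=15$ and $\Lambda=17.85\ldots$. The two bounds, rounded to two decimals, close
in on $\Lambda$ as follows.
\[
\begin{array}{c|ccccccc}
 n   & 4 & 5 & 6 & 7 & 8 & 10 & 15\\\hline
 P_n & (24,27) & (19,23) & (16,20) & (14,18) & (12,17) & (10,15) & (5,15)\\
 t_n & 9 & 6 & 4 & 3 & 2 & 1 & 0\\
 U_n & 19.52 & 19.18 & 18.91 & 18.76 & 18.64 & 18.42 & 17.85\\
 L_n & 15.85 & 16.24 & 16.56 & 16.71 & 17.07 & 17.28 & 17.85
\end{array}
\]
\end{example}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{How the coefficients are found}
A step of size $t$ preserves $X_n+a_tn$ and $Y_n+b_tn$, so any combination of
these two is a candidate for $\ell_t$. Asking that consecutive forms agree on the
common side of their squares leads to the recurrence
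$\lambda_{t-1}=\lambda_t/t+\lambda_{t+1}$. Asking that each form be the smallest
on its own square calls for a positive solution, and the Wallis integrals supply
one. The same recurrence underlies the continued fraction
\[
  \frac\pi2-1=\cfrac{1}{1+\cfrac{1}{1/2+\cfrac{1}{1/3+\cdots}}}
\]
that appears in Pickett and Coleman \cite{PC}; its value is
$\lambda_1/\lambda_0$.

\subsection*{The size of the error}
On numerical evidence, Li \cite[\S8]{Li} conjectures that the error in
\eqref{eq:main} is $O(N)$. Our argument does not decide this. It compares $M$ and
$V$ through a single interval $I_n$, whose length has order $n^2+N^2/n$, so it
cannot give an exponent below $4/3$.

\begin{thebibliography}{9}

\bibitem{Andersson}
M.~E. Andersson, \emph{Das Flaviussche Sieb}, Acta Arith. \textbf{85} (1998),
301--307.

\bibitem{BL}
D.~M. Broline and D.~E. Loeb, \emph{The combinatorics of Mancala-type games: Ayo,
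Tchoukaillon, and $1/\pi$}, UMAP J. \textbf{16} (1995), 21--36;
arXiv:math/9502225.

\bibitem{EJ}
P.~Erd\H os and E.~Jabotinsky, \emph{On sequences of integers generated by a
sieving process I, II}, Nederl. Akad. Wetensch. Proc. Ser.~A \textbf{61} (1958),
115--128.

\bibitem{Knuth}
D.~E. Knuth, \emph{The Art of Computer Programming}, Vol.~4, Pre-fascicle 14A:
\emph{Bipartite Matching}, draft. Exercise number as cited in \cite{Li}.

\bibitem{OEIS}
D.~E. Knuth, comment of 8 June 2021 on sequence A002491, \emph{The On-Line
Encyclopedia of Integer Sequences}, \url{https://oeis.org/A002491}.

\bibitem{Li}
S.~Li, \emph{Asymptotics of the Tchoukaillon array and a conjecture of Beluhov},
arXiv:2608.17517 (2026).

\bibitem{PC}
T.~J. Pickett and A.~Coleman, \emph{Another continued fraction for $\pi$}, Amer.
Math. Monthly \textbf{115} (2008), 930--933.

\end{thebibliography}

\end{document}
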